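\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{conj}[theo]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exems}[theo]{Examples}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cV}{\mathscr{V}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\p}{\partial}
\newcommand{\Om}{\Omega}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\pd}{pd}

\title[The generating level of the Hodge filtration]{Bernstein--Sato polynomials and the\\ generating level of the Hodge filtration}
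\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D$ be a reduced complex hypersurface with equation $f$, and let $r=\sum(\lceil\gamma\rceil-1)$, where $-\gamma$ runs with multiplicity over the roots of the Bernstein--Sato polynomial of $f$.
We prove that the Hodge filtration on $\cO(*D)$ is generated at level $r$ if the Jacobian ideal of $D$ is of linear type, and also if $f$ is a relative invariant of a reductive prehomogeneous vector space.
In both cases the direct images of all sheaves of logarithmic forms on a log resolution vanish in degrees above $r$.

For strongly Koszul free divisors this proves a conjecture of Casta\~no Dom\'inguez, Narv\'aez Macarro and Sevenheck.
For every reductive linear free divisor we show that the bound is attained, and that it equals the number of positive roots of the associated group.
\end{abstract}

\maketitle

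\section{Introduction}

Let $X$ be a complex manifold of dimension $n$.
We write $\cO$ for its structure sheaf, $\cD$ for its sheaf of differential operators, and $F_\bullet\cD$ for the filtration by order.
In local coordinates $x_1,\dots,x_n$ we put $\p_i=\p/\p x_i$.
Let $D\subset X$ be a reduced divisor and $j\colon U\to X$ the inclusion of its complement.
By M.~Saito \cite{Sai90}, the $\cD$-module $\cO(*D)$ of meromorphic functions with poles along $D$ underlies the mixed Hodge module $j_*\QQ^H_U[n]$.
It therefore carries a good filtration $F_\bullet\cO(*D)$, the \emph{Hodge filtration}, which starts in degree $0$.
Its steps define the Hodge ideals of Musta\c t\u a and Popa \cite{MP19}.

\begin{defi}
The Hodge filtration is \emph{generated at level $k$} if
\[
F_i\cD\cdot F_k\cO(*D)=F_{k+i}\cO(*D)\quad\text{for all }i\ge0.
\]
The least such $k$ is the \emph{generating level}.
\end{defi}

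Thus the generating level says how many Hodge ideals must be computed in order to know all of them.
It also has a geometric meaning.
Let $g\colon Y\to X$ be a projective log resolution of $(X,D)$ which is an isomorphism over $U$, and let $E=g^{-1}(D)_{\mathrm{red}}$.
Such resolutions exist locally on $X$, which is all we need.
Then the Hodge filtration is generated at level $k$ if and only if
\begin{equation}\label{crit}
R^qg_*\Om_Y^{n-q}(\log E)=0\quad\text{for all }q>k;
\end{equation}
see \cite{MP19} and Section~\ref{s:cone} below.
For singular algebraic $D$, Musta\c t\u a and Popa bounded the generating level by $n-2$ in \cite{MP19}, and by $n-1-\lceil\tilde\alpha\rceil$ in \cite{MP20}, where $\tilde\alpha$ is the minimal exponent.
The second bound is exact for weighted homogeneous isolated singularities \cite{Sai09}.
For non-normal divisors it gives only $n-2$.

We shall obtain a bound which does not involve the dimension, in the first place for the following class of divisors.

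\begin{defi}\label{d:lin}
Let $f$ be a reduced equation of $D$ at $x$, and let $J=(f,\p_1f,\dots,\p_nf)\subset\cO_x$.
The divisor $D$ is of \emph{linear Jacobian type} at $x$ if the kernel of the map of graded algebras
\[
\cO_x[s,\xi_1,\dots,\xi_n]\to\bigoplus_{k\ge0}J^k,\qquad s\mapsto f,\quad \xi_i\mapsto\p_if,
\]
is generated in degree one.
It is \emph{free} if the sheaf $\Der(-\log D)$ of vector fields tangent to $D$ is locally free.
A free divisor of linear Jacobian type is called \emph{strongly Koszul}.
\end{defi}

The last definition agrees with the usual one in terms of regular sequences by \cite[\S1]{Nar15}.

\begin{exems}\
\begin{enumerate}
\item Every locally quasihomogeneous free divisor is strongly Koszul \cite{CN02}.
This applies to free hyperplane arrangements and to discriminants of stable maps in the nice dimensions.
\item A weighted homogeneous isolated singularity is of linear Jacobian type, because $J$ is generated by a regular sequence.
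It is not free if $n\ge3$.
\end{enumerate}
\end{exems}

The \emph{Bernstein--Sato polynomial} $b_x(s)$ of $D$ at $x$ is the monic polynomial of least degree with $b_x(s)f^s\in\cD_x[s]f^{s+1}$.
Its roots are negative rational numbers \cite{Kas76}.
Throughout, roots are counted with multiplicity.

\begin{theo}[\cite{Nar15}]\label{t:sym}
If $D$ is a strongly Koszul free divisor, then $b_x(-s-2)=\pm b_x(s)$.
In particular, all roots of $b_x$ lie in $(-2,0)$.
\end{theo}

Casta\~no Dom\'inguez, Narv\'aez Macarro and Sevenheck used this symmetry to give a recursive formula for the Hodge filtration along such a divisor.
They proposed the following bound, and supported it by computations in examples.

\begin{conj}[\cite{CNS22}]\label{conj}
If $D$ is a strongly Koszul free divisor whose Bernstein--Sato polynomial has $r$ roots in $(-1,0)$, then the Hodge filtration on $\cO(*D)$ is generated at level $r$.
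\end{conj}

Their description of the Hodge filtration has since been extended to a larger class of divisors by Bath and Dakin \cite{BD24}, and Dakin \cite{Dak25} has extended the bound of \cite{MP20} to the steps of the weight filtration.
To our knowledge Conjecture~\ref{conj} has remained open.

For an arbitrary reduced divisor, write $b_x(s)=\prod_i(s+\gamma_i)$ and put
\begin{equation}\label{defr}
r_x=\sum_i\bigl(\lceil\gamma_i\rceil-1\bigr).
\end{equation}
Our main result, whose proof is completed in Section~\ref{s:classes}, requires no freeness.
It also gives vanishing for forms of every degree, and not only for those in \eqref{crit}.

\begin{theo}\label{main}
Let $x\in D$, and suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $D$ is of linear Jacobian type at $x$;
\item[(b)] $X=\CC^n$, $x=0$, and $D$ is invariant under a connected reductive subgroup of $\GL_n(\CC)$ which has an open orbit.
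\end{enumerate}
Then, in a neighbourhood of $x$,
\[
R^qg_*\Om^p_Y(\log E)=0\quad\text{for all }p\text{ and all }q>r_x,
\]
and the Hodge filtration on $\cO(*D)$ is generated at level $r_x$.
In case \textup{(b)} both statements hold on all of $\CC^n$.
\end{theo}

For a strongly Koszul free divisor, Theorem~\ref{t:sym} shows that $r_x$ is the number of roots of $b_x$ in $(-2,-1)$, and hence also the number in $(-1,0)$.
Since $b_x$ divides the Bernstein--Sato polynomial of a global equation, we obtain

\begin{coro}
Conjecture~\ref{conj} is true.\qed
\end{coro}

A free divisor $D\subset\CC^n$ is \emph{linear} if $\Der(-\log D)$ has a basis of linear vector fields.
It is then called \emph{reductive} if the identity component $G$ of its stabilizer in $\GL_n(\CC)$ is reductive.
In Section~\ref{s:lfd} we determine the generating level for all such divisors, whether or not they are strongly Koszul.

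\begin{theo}\label{t:lfd}
Let $D\subset\CC^n$ be a reductive linear free divisor with group $G$.
Then the generating level of the Hodge filtration on $\cO(*D)$ is equal to $r_0$, and this is the number of positive roots of $G$.
\end{theo}

The proof of Theorem~\ref{main} works with the dual module $N$, which underlies $j_!\QQ^H_U[n]$.
The aim is to show that $F_kN$ has projective dimension at most $k+r_x$ over $\cO$.
In Section~\ref{s:pd} we bound the projective dimension of a step of a Hodge filtration in terms of iterated $V$-filtrations.
In Section~\ref{s:zero} we relate $F_\bullet N$ to the Bernstein--Sato polynomial.
These results are combined in Section~\ref{s:cone} on the deformation to the normal cone of $x$, under a hypothesis which is verified for (a) and (b) in Section~\ref{s:classes}.

Several of the ingredients have antecedents.
The use of Koszul complexes and specialization in Sections~\ref{s:pd} and~\ref{s:cone} adapts the filtered acyclicity theorem of Chen and Dirks \cite{CD23}, and its proof in \cite{CDS23}.
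Lemma~\ref{l:zero}(1) is a weak form of Saito's description of the Hodge filtration on an extension by zero; see also Davis and Yang \cite{DY25}.
Lemma~\ref{l:lintype} is the argument of Calder\'on Moreno and Narv\'aez Macarro \cite{CN02}, which is also basic to \cite{CNS22} and \cite{BD24}.
We give proofs of the versions we need.

\section{$V$-filtrations and projective dimension}\label{s:pd}

We use left $\cD$-modules, and mixed Hodge modules on complex manifolds as in \cite[\S2]{Sai90}.
The Hodge module $\QQ^H_X[n]$ has underlying module $\cO$, with $F_{-1}\cO=0$ and $F_0\cO=\cO$.
We say that a filtered $\cD$-module $(M,F)$ is \emph{of Hodge type} if, up to a shift of $F$, it is a filtered direct summand of one underlying a mixed Hodge module.

Let $t$ be a coordinate function.
The Kashiwara--Malgrange filtration $V^\bullet M$ along $t=0$ is decreasing, exhaustive, and discretely indexed by $\QQ$.
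We normalize it so that $\p_tt-\beta$ is nilpotent on $\gr_V^\beta M$.
Thus $V^1\cO=\cO$, and $tV^\beta M=V^{\beta+1}M$ for $\beta>0$.
Morphisms of $\cD$-modules are strict for $V$, and $V^{>0}M=0$ if $M$ is supported on $t=0$.
Hence a morphism which is an isomorphism outside $t=0$ induces an isomorphism on $V^{>0}$.

Subquotients of $M$ are always given the filtration induced by $F$, without any shift.
The following facts are part of Saito's theory; see \cite[\S3.2]{Sai88} and \cite[\S2]{Sai90}.
In the first three, $(M,F)$ is of Hodge type.
\begin{enumerate}
\item[(H1)] For $\beta>0$, the map $t\colon F_kV^\beta M\to F_kV^{\beta+1}M$ is an isomorphism of coherent $\cO$-modules.
\item[(H2)] For $\beta<1$, the map $\p_t\colon F_k\gr_V^\beta M\to F_{k+1}\gr_V^{\beta-1}M$ is bijective.
\item[(H3)] For $0\le\beta\le1$, the filtered module $\gr_V^\beta M$ on $\{t=0\}$ is of Hodge type.
\item[(H4)] The functors $F_k$ and $F_k\gr_V^\beta$, $0\le\beta\le1$, are exact on mixed Hodge modules.
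\end{enumerate}
Here (H3) and (H4) express that nearby and vanishing cycles are exact functors of mixed Hodge modules, and that morphisms are strict for $F$.

Let $M$ be of Hodge type near $0\in\CC^n$, and let $\beta\in([0,1]\cap\QQ)^n$.
By (H3) we may form
\[
M^\beta=\gr_V^{\beta_n}\cdots\gr_V^{\beta_1}M,
\]
where the $i$th operation is taken along $x_i=0$.
This is a finite-dimensional filtered vector space, on which $x_i\p_i$ has the single eigenvalue $\beta_i-1$.
We write $H_i(x_1,\dots,x_n;-)$ for the Koszul homology of the stalk at $0$.

\begin{lemm}\label{l:koszul}
Let $c$ be a real number.
Suppose that, for all $k\in\ZZ$ and all $\beta\in([0,1]\cap\QQ)^n$,
\begin{equation}\label{hyp}
F_kM^\beta\ne0\quad\Longrightarrow\quad\sum_{i=1}^n(1-\beta_i)\le k+c.
\end{equation}
Then $H_i(x_1,\dots,x_n;F_kM)=0$ whenever $i>k+c$.
\end{lemm}

\begin{proof}
We use induction on $n$.
For $n=0$ the hypothesis says that $F_kM=0$ if $k+c<0$, which is the assertion.

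Let $n\ge1$, and let $V$ be the filtration along $x_1=0$.
For $0\le\alpha\le1$, the module $\gr_V^\alpha M$ satisfies \eqref{hyp} with $c-1+\alpha$ in place of $c$.
By induction,
\begin{equation}\label{ind}
H_i(x_2,\dots,x_n;F_k\gr_V^\alpha M)=0\quad\text{for }i>k+c-1+\alpha.
\end{equation}
By (H2), $F_k\gr_V^{\alpha-l}M\cong F_{k-l}\gr_V^\alpha M$ for $0\le\alpha<1$ and integers $l\ge0$.
So \eqref{ind} holds for every $\alpha\le1$.

The Koszul complex in question is the Koszul complex of $x_2,\dots,x_n$ on the complex $x_1\colon F_kM\to F_kM$, placed in homological degrees $1$ and $0$.
By (H1), the latter is quasi-isomorphic to
\[
x_1\colon F_kM/F_kV^{>0}M\longrightarrow F_kM/F_kV^{>1}M.
\]
As $F_kM$ is coherent, $V$ induces a finite filtration on this complex near $0$, with graded pieces
\[
x_1\colon F_k\gr_V^\alpha M\longrightarrow F_k\gr_V^{\alpha+1}M,\qquad\alpha\le0.
\]
By \eqref{ind}, each of the two terms contributes only in total degrees at most $k+c+\alpha\le k+c$.
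\end{proof}

\section{Extension by zero and the Bernstein--Sato polynomial}\label{s:zero}

In this section $D$ is any reduced divisor, with equation $f$.
Let $(N,F)$ be the filtered $\cD$-module underlying $j_!\QQ^H_U[n]$.
There is a surjection $N\to\cO$ of mixed Hodge modules whose kernel is supported on $D$.

Let $\iota\colon X\to X\times\CC$ be the graph embedding of $f$, and $t$ the coordinate on $\CC$.
For a filtered module $M$ we have
\[
\iota_+M=\bigoplus_{l\ge0}M\otimes\p_t^l,\qquad F_k\iota_+M=\bigoplus_{l\ge0}F_{k-l}M\otimes\p_t^l,
\]
where we omit the customary shift by one.
In particular $M=\iota_+M/\p_t\iota_+M$, and $F_kM$ is the image of $F_k\iota_+M$.

Put $s=-\p_tt$.
As usual, $\iota_+\cO$ is identified with a submodule of $\cO(*D)[s]f^s$ by sending $1\otimes1$ to $f^s$, where
\[
t\cdot a(s)f^s=a(s+1)f^{s+1},\qquad \p_t\cdot a(s)f^s=-s\,a(s-1)f^{s-1}.
\]
By the \emph{$s$-degree} of $a(s)f^s$ we mean the degree of the polynomial $a(s)$.
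The elements of $F_k\iota_+\cO$ have $s$-degree at most $k$.

Let $\cV=V^{>0}\iota_+\cO$, the filtration being taken along $t=0$.
It contains $f^s$, because the roots of the Bernstein--Sato polynomial are negative.
The map $V^{>0}\iota_+N\to\cV$ is an isomorphism.
Its inverse, followed by the projection $\iota_+N\to N$, is a $\cD$-linear map $\pi\colon\cV\to N$.
Since $s=-\p_tt$, this map kills $s\cV$, so that
\begin{equation}\label{eval}
\pi(P(s)v)=P(0)\pi(v)\quad\text{for }P(s)\in\cD[s],\ v\in\cV.
\end{equation}
We set $e=\pi(f^s)$.
Its image in $\cO$ is $1$.

\begin{lemm}\label{l:zero}\
\begin{enumerate}
\item $F_kN\subset\pi(F_k\cV)$ for all $k$.
\item $F_{-1}N=0$, and $F_0N=\cO e$ maps isomorphically onto $\cO$.
In particular, $e$ does not depend on the choice of $f$.
\item If $u$ is any coordinate function on $X$, then $e\in V^1N$ for the $V$-filtration along $u=0$.
\end{enumerate}
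\end{lemm}

\begin{proof}
(1) For an extension by zero, the morphism $\mathrm{can}$ from unipotent nearby cycles to unipotent vanishing cycles is an isomorphism of mixed Hodge modules.
Up to sign it is $\p_t\colon\gr_V^1\iota_+N\to\gr_V^0\iota_+N$.
Together with (H2), this shows that $\p_t$ maps $F_{k-1}\gr_V^{\beta+1}\iota_+N$ onto $F_k\gr_V^\beta\iota_+N$ for all $\beta\le0$.
Therefore
\[
F_k\iota_+N\subset F_kV^{>0}\iota_+N+\p_t\iota_+N.
\]
Now project to $N$, and note that $F_kV^{>0}\iota_+N$ maps into $F_k\cV$.

(2) We have $F_{-1}\cV=0$ and $F_0\cV=\cO f^s$.
So (1) gives $F_{-1}N=0$ and $F_0N\subset\cO e$.
The map $\cO e\to\cO$ is bijective, and $F_0N\to\cO$ is surjective by (H4).

(3) Let $N^0$ be the kernel of $N\to\cO$.
By (2), $F_0N^0=0$.
Since $\gr_V^\beta\cO=0$ for $\beta<1$, it follows from (H4) that $F_0\gr_V^\beta N=0$ for $0\le\beta<1$.
The same holds for $\beta<0$, by (H2) and the vanishing of $F_{-1}N$.
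Hence $F_0N\subset V^1N$.
\end{proof}

The number $r_x$ of \eqref{defr} enters through the next lemma.

\begin{lemm}\label{l:c}
For $x\in D$ there is a polynomial $c(s)$ of degree $r_x$ such that $c(0)\ne0$ and $c(s)\cV_x\subset\cD_x[s]f^s$.
\end{lemm}

\begin{proof}
For $l\in\ZZ$ let $L_l=\cD_x[s]f^{s-l}$.
These modules are stable under $t$, their union is $\cO(*D)_x[s]f^s$, and $b_x(s-l)$ kills $L_l/L_{l-1}$.
Since $\cV_x$ is finitely generated over $V^0\cD_{X\times\CC}$, we have $L_0\subset\cV_x\subset L_m$ for some $m$.
Then $t^m\cV_x\subset L_0$, so $\cV_x/L_0$ is a quotient of the stalk of $V^{>0}\iota_+\cO/V^{>m}\iota_+\cO$.
It is therefore killed by a polynomial in $s$ with only negative roots.

It follows that, for $l\ge1$, the subquotient $(\cV_x\cap L_l)/(\cV_x\cap L_{l-1})$ is killed by the product of those factors $s+\gamma_i-l$ of $b_x(s-l)$ for which $\gamma_i>l$.
So we may take
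\[
c(s)=\prod_i\prod_{l=1}^{\lceil\gamma_i\rceil-1}(s+\gamma_i-l).\qedhere
\]
\end{proof}

\section{Deformation to the normal cone and local vanishing}\label{s:cone}

Fix a point of $D$ and coordinates centred there, so that the point is $0$.
For $m\ge0$, put
\[
\cD^{(m)}=\sum_{|\mu|-|\nu|\le m}\cO_0\,x^\nu\p^\mu\subset\cD_0.
\]
These are the operators which, term by term, lower the degree by at most $m$.
Clearly $F_m\cD_0\subset\cD^{(m)}$.

\begin{defi}\label{d:B}
We say that $f$ satisfies \emph{condition} (B) at $0$ if, for all $m\ge0$, every element of $\cD_0[s]f^s$ of $s$-degree at most $m$ lies in $\cD^{(m)}[s]f^s$.
\end{defi}

\begin{lemm}\label{l:incl}
If $f$ satisfies \textup{(B)} at $0$, then $(F_kN)_0\subset\cD^{(k+r_0)}e$ for all $k\ge0$.
\end{lemm}

\begin{proof}
Let $v\in(F_k\cV)_0$.
By Lemma~\ref{l:c}, $c(s)v$ lies in $\cD_0[s]f^s$ and has $s$-degree at most $k+r_0$.
So $c(s)v=P(s)f^s$ with $P(s)\in\cD^{(k+r_0)}[s]$.
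By \eqref{eval}, $c(0)\pi(v)=P(0)e$.
Now use $c(0)\ne0$ and Lemma~\ref{l:zero}(1).
\end{proof}

An inclusion of modules does not by itself restrict their projective dimensions.
For the Hodge filtration, however, we have the following.

\begin{prop}\label{p:pd}
Let $r\ge0$ be an integer such that $(F_kN)_0\subset\cD^{(k+r)}e$ for all $k\ge0$.
Then $\pd_{\cO_0}(F_kN)_0\le k+r$ for all $k\ge0$.
\end{prop}

\begin{proof}
We may assume that $X$ is a polydisc.
Let $X'=X\times\{|u|<1\}$, and define
\[
\rho\colon X'\to X,\qquad\rho(x,u)=ux.
\]
Let $N'$ and $e'$ be the objects of Section~\ref{s:zero} for the divisor $\rho^{-1}(D)_{\mathrm{red}}$.
On $\{u\ne0\}$ the functions $ux_1,\dots,ux_n,u$ are coordinates, in which $\rho$ is a projection.
So on this open set
\begin{equation}\label{pull}
N'=\rho^*N,\qquad F_kN'=\rho^*F_kN,\qquad e'=\rho^*e,
\end{equation}
the last equality by Lemma~\ref{l:zero}(2).

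Let $\widetilde N=N'[u^{-1}]$, and let $V$ denote the filtration along $u=0$.
We identify $V^{>0}N'$ with $V^{>0}\widetilde N$.
By Lemma~\ref{l:zero}(3), $e'\in V^1\widetilde N$.
The vector field
\[
w=u\p_u-\sum_ix_i\p_i
\]
is tangent to the fibres of $\rho$.
Hence $we'$ vanishes on $\{u\neq0\}$, and so $we'=0$ in $\widetilde N$.

\smallskip
\emph{Claim.} For $0<\alpha\le1$, the module $S=\gr_V^\alpha N'$ satisfies \eqref{hyp} with $c=r$.

\smallskip
For $k<0$ there is nothing to prove, since $F_{-1}N'=0$.
Fix $k\ge0$.
By hypothesis, near $0$ the sheaf $F_kN$ is contained in the $\cO$-span of finitely many sections $x^\nu\p^\mu e$ with $|\mu|-|\nu|\le k+r$.
On $\{u\ne0\}$ we have
\[
\rho^*(x^\nu\p^\mu e)=u^{|\nu|-|\mu|}x^\nu\p^\mu e'.
\]
By \eqref{pull} and the Nullstellensatz, there is therefore an integer $a$ such that the stalk of $F_kV^{>0}N'$ at the origin is contained in
\[
A=u^{-a}\sum\cO_{X',0}\,x^\nu\p^\mu e'\subset\widetilde N_0,
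\]
the sum being over the same finite set of pairs $(\nu,\mu)$.

An element $u^lx^\kappa\p^\mu e'$ lies in $V^{l+1}\widetilde N$, and it is an eigenvector of $w$ with eigenvalue $l-|\kappa|+|\mu|$.
Thus $A$ is stable under $w$.
Put
\[
\bar A=A/(A\cap V^{>\alpha}\widetilde N_0),
\]
and let $\mm$ be the maximal ideal of $\cO_{X',0}$.
For each $m$, the vector space $\bar A/\mm^m\bar A$ is spanned by the classes of elements $u^lx^\kappa\p^\mu e'$ with $l+1\le\alpha$ and $|\mu|-|\kappa|\le k+r$.
Hence
\begin{equation}\label{eig}
\text{every eigenvalue of $w$ on $\bar A/\mm^m\bar A$ is at most }\alpha-1+k+r.
\end{equation}

Now let $\beta\in([0,1]\cap\QQ)^n$.
Take the image of $A\cap V^\alpha\widetilde N_0$ in $S_0$, intersect it with $V^{\beta_1}$ along $x_1=0$, take the image in $\gr_V^{\beta_1}S$, and continue in this way.
The result is a subspace $A^\beta\subset S^\beta$ containing $F_kS^\beta$.
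All the filtrations used are stable under $\cO_{X',0}$ and $w$.
So $A^\beta=A_1/A_2$ for $w$-stable submodules $A_2\subset A_1\subset\bar A$ with $\mm A_1\subset A_2$.
By the Artin--Rees lemma, $A_1\cap\mm^m\bar A\subset A_2$ for large $m$.
Consequently $A^\beta$ is a subquotient of $\bar A/\mm^m\bar A$, compatibly with $w$.

On the other hand, the only eigenvalue of $w$ on $S^\beta$ is $\alpha-1+\sum_i(1-\beta_i)$.
If $F_kS^\beta\ne0$, then $A^\beta\ne0$, and \eqref{eig} gives $\sum_i(1-\beta_i)\le k+r$.
This proves the claim.

\smallskip
Let $\cF=F_kV^{>0}N'$.
By (H1), this is a coherent sheaf on which $u$ is injective, and $u\cF=F_kV^{>1}N'$.
So $\cF/u\cF$ has a finite filtration with quotients $F_k\gr_V^\alpha N'$, $0<\alpha\le1$.
The claim and Lemma~\ref{l:koszul} now give
\[
H_i(u,x_1,\dots,x_n;\cF)=H_i(x_1,\dots,x_n;\cF/u\cF)=0\quad\text{for }i>k+r.
\]
Thus $\cF$ has projective dimension at most $k+r$ at the origin, and hence at $(0,u_0)$ for small $u_0\ne0$.
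Near that point $\cF=\rho^*F_kN$ by \eqref{pull}, and $\rho$ is a submersion sending $(0,u_0)$ to $0$.
A flat local extension preserves projective dimension, so the proposition follows.
\end{proof}

We pass to logarithmic forms by duality.
Let $\DR$ denote the filtered de~Rham complex, placed in degrees $-n,\dots,0$.
Saito's description of the normal crossing case and his direct image theorem \cite[3.11, 2.14]{Sai90}, \cite[2.3.7]{Sai88} give, for all $p\in\ZZ$,
\begin{align}
\gr^F_{-p}\DR\cO(*D)&\simeq\mathbf{R}g_*\Om^p_Y(\log E)[n-p],\label{star}\\
\gr^F_{-p}\DR N&\simeq\mathbf{R}g_*\bigl(\Om^p_Y(\log E)(-E)\bigr)[n-p].\label{shriek}
\end{align}
Taking cohomology in degree $0$ in \eqref{star}, with $p=n-q$, we find
\[
R^qg_*\Om_Y^{n-q}(\log E)\cong\Om^n_X\otimes\frac{F_q\cO(*D)}{F_1\cD\cdot F_{q-1}\cO(*D)},
\]
which is the criterion \eqref{crit}.

\begin{theo}\label{t:B}
If $f$ satisfies \textup{(B)} at $0$, then $R^qg_*\Om^p_Y(\log E)$ vanishes near $0$ for all $p$ and all $q>r_0$.
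In particular, the Hodge filtration on $\cO(*D)$ is generated at level $r_0$ near $0$.
\end{theo}

\begin{proof}
By Lemma~\ref{l:incl} and Proposition~\ref{p:pd}, $\pd(F_kN)_0\le k+r_0$ for $k\ge0$.
The exact sequence $0\to F_{k-1}N\to F_kN\to\gr^F_kN\to0$ then gives
\begin{equation}\label{pdgr}
\pd(\gr^F_kN)_0\le k+r_0.
\end{equation}
By \eqref{shriek}, the object $\mathbf{R}g_*(\Om^p_Y(\log E)(-E))$ is represented by the complex
\[
C^\bullet=\bigl[\Om_X^p\otimes\gr^F_0N\to\Om_X^{p+1}\otimes\gr^F_1N\to\dots\to\Om_X^n\otimes\gr^F_{n-p}N\bigr],
\]
in degrees $0,\dots,n-p$.
The wedge product identifies $\Om_Y^{n-p}(\log E)$ with $\mathscr{H}om(\Om^p_Y(\log E)(-E),\Om^n_Y)$.
So duality for the projective morphism $g$ gives
\[
R^qg_*\Om_Y^{n-p}(\log E)\cong\mathscr{E}xt^q_{\cO}(C^\bullet,\Om^n_X).
\]
The right-hand side has a finite filtration whose quotients are subquotients of the sheaves $\mathscr{E}xt^{q+k}_{\cO}(C^k,\Om^n_X)$.
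By \eqref{pdgr}, these vanish at $0$ if $q>r_0$.
The last assertion follows from \eqref{crit}.
\end{proof}

\section{Divisors satisfying condition (B)}\label{s:classes}

\subsection{Linear Jacobian type}

The \emph{total order} on $\cD_0[s]$ gives order one to $s$ and to each $\p_i$.
The corresponding symbol $\sigma(P)$ of an operator is a homogeneous element of $\cO_0[s,\xi_1,\dots,\xi_n]$.

\begin{lemm}\label{l:lintype}
If $D$ is of linear Jacobian type at $0$, then $f$ satisfies \textup{(B)} at $0$.
\end{lemm}

\begin{proof}
Let $0\ne v\in\cD_0[s]f^s$ have $s$-degree at most $m$.
Write $v=Pf^s$, with $P$ of least possible total order $l$.
The coefficient of $s^l$ in $v/f^s$ is $f^{-l}\sigma(P)(f,\p_1f,\dots,\p_nf)$.

Suppose that $l>m$.
Then $\sigma(P)$ lies in the kernel of the map in Definition~\ref{d:lin}.
So it is a combination, with homogeneous coefficients, of linear forms $a_0s+\sum a_i\xi_i$ for which $a_0f+\sum a_i\p_if=0$.
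Each such form is the symbol of the operator $a_0s+\sum a_i\p_i$, which kills $f^s$.
By subtracting left multiples of these operators from $P$ we lower its total order, a contradiction.
Hence $l\le m$, and $P\in\cD^{(m)}[s]$.
\end{proof}

\subsection{Reductive prehomogeneous vector spaces}

Let $G\subset\GL_n(\CC)$ be a connected reductive group with an open orbit, and let $D$ be a $G$-invariant divisor.
Its equation $f$ is a relative invariant, hence a homogeneous polynomial, say of degree $d$.
Choose the coordinates so that a maximal compact subgroup $K\subset G$ is unitary.

Give $\CC[x]$ the Hermitian product for which the monomials are orthogonal and $\|x^\nu\|^2=\nu!$.
This product is $K$-invariant, and $\p_i$ is adjoint to $x_i$.
Let $\bar f$ be obtained from $f$ by conjugating its coefficients.
By a theorem of M.~Sato \cite[Ch.~2]{Kim03}, $\bar f(\p)f^{s+1}=B(s)f^s$ for a polynomial $B$ of degree exactly $d$.
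Thus $\|f^{l+1}\|^2=B(l)\|f^l\|^2$ for integers $l\ge0$.
Moreover $\sum_i\|x_i\varphi\|^2=(\deg\varphi+n)\|\varphi\|^2$ for homogeneous $\varphi$.
It follows from these two identities that, if $h\in\CC[x,f^{-1}]$ is homogeneous of degree $a\in\ZZ$, then
\begin{equation}\label{growth}
\|hf^l\|=O(l^{a/2})\,\|f^l\|\quad\text{as }l\to\infty.
\end{equation}
We grade $\CC[x]\langle\p\rangle[s]$ by $\deg x_i=1=-\deg\p_i$ and $\deg s=0$.

\begin{lemm}\label{l:fock}
If $P(s)\in\CC[x]\langle\p\rangle[s]$ is homogeneous of degree $-a$ and $P(s)f^s\ne0$, then the $s$-degree of $P(s)f^s$ is at least $a$.
\end{lemm}

\begin{proof}
Write $P(s)f^s=\sum_{i=0}^ks^ih_if^s$, where the $h_i\in\CC[x,f^{-1}]$ are homogeneous of degree $-a$.
For large integers $l$, put
\[
\tau_i(l)=\frac{\langle P(l)f^l,h_if^l\rangle}{\|f^l\|^2}=\frac{\langle f^l,P(l)^*(h_if^l)\rangle}{\|f^l\|^2}.
\]
We claim that $\tau_i$ is a polynomial in $l$.
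Indeed, $P(l)^*(h_if^l)$ is $f^l$ times a polynomial in $l$ with coefficients in $\CC[x,f^{-1}]$.
So it suffices to show, for $h\in\CC[x,f^{-1}]$, that $\langle f^l,hf^l\rangle/\|f^l\|^2$ is independent of $l\gg0$.
The group $K$ acts on $f$ by a unitary character, so this number is unchanged if we replace $h$ by its average over $K$.
That average is $G$-invariant, and therefore constant because $G$ has an open orbit.
This proves the claim.

The $\tau_i$ are not all zero, since $\sum_il^i\tau_i(l)=\|P(l)f^l\|^2/\|f^l\|^2$.
By \eqref{growth} and the Cauchy--Schwarz inequality, $\tau_i(l)=O(l^{k-a})$.
Hence $k\ge a$.
\end{proof}

\begin{coro}\label{c:pv}
The relative invariant $f$ satisfies \textup{(B)} at $0$.
\end{coro}

\begin{proof}
Suppose that $P\in\cD_0[s]$ and that $Pf^s$ has $s$-degree at most $m$.
Expanding the coefficients of $P$ in power series, write $P=P'+\sum_{a>m}P_a$.
Here $P'\in\cD^{(m)}[s]$, the sum is finite, and $P_a$ is a polynomial operator of degree $-a$.
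As $f$ is homogeneous, $P_af^s/f^s$ is the part of degree $-a$ in $x$ of $Pf^s/f^s$.
Its $s$-degree is thus at most $m<a$, and so it is zero by Lemma~\ref{l:fock}.
Therefore $Pf^s=P'f^s$.
\end{proof}

The local assertions of Theorem~\ref{main} now follow from Theorem~\ref{t:B}, Lemma~\ref{l:lintype} and Corollary~\ref{c:pv}.
By \eqref{star}, the sheaves $R^qg_*\Om^p_Y(\log E)$ do not depend on the resolution.
In case (b) their supports are therefore closed cones, and vanishing at $0$ implies vanishing everywhere.
This completes the proof of Theorem~\ref{main}.

\section{Reductive linear free divisors and sharpness}\label{s:lfd}

Let $D\subset\CC^n$ be a reductive linear free divisor, and let $\ell$ be the rank of its group $G$.
We use two known results.

First, by Granger, Mond, Nieto-Reyes and Schulze \cite[\S2]{GMNS09}, the complement $U$ is a single $G$-orbit with finite stabilizers, and the orbit map induces an isomorphism $H^*(U;\QQ)\cong H^*(G;\QQ)$.
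In particular $\dim G=n$, and $G$ has $(n-\ell)/2$ positive roots.

Second, the Bernstein--Sato polynomial $b_0$ is proportional to the polynomial $B$ above \cite{Gyo91}, so it has degree $n$.
By Granger and Schulze \cite{GS10}, its roots are symmetric about $-1$, and hence lie in $(-2,0)$.
If $m$ is the multiplicity of the root $-1$, it follows that
\begin{equation}\label{rm}
r_0=(n-m)/2.
\end{equation}

\begin{lemm}\label{l:quot}
Let $i\colon\{0\}\to\CC^n$ be the inclusion and $p=(n+\ell)/2$.
There is a surjection of mixed Hodge modules $j_*\QQ^H_U[n]\to i_*\QQ(-p)$.
\end{lemm}

\begin{proof}
By \cite[9.1.5]{Del74}, $H^*(G;\QQ)$ is an exterior algebra on $\ell$ classes, of degrees $2d_a-1$ and Hodge types $(d_a,d_a)$.
These degrees add up to $n$.
So $H^n(U;\QQ)\cong H^n(G;\QQ)\cong\QQ(-p)$.

Let $M=j_*\QQ^H_U[n]$.
Since $U$ is a cone, the restriction map $H^n(U;\QQ)\to H^0i^*M$ is bijective, and hence an isomorphism of mixed Hodge structures.
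Finally, the adjunction map $M\to i_*H^0i^*M$ is surjective, as it is for any perverse sheaf.
\end{proof}

The next lemma is a case of the weight estimate in \cite{Dak25}.

\begin{lemm}\label{l:weight}
The weights of $j_*\QQ^H_U[n]$ at $0$ are at most $n+m$.
\end{lemm}

\begin{proof}
The modules $L_l$ in the proof of Lemma~\ref{l:c} induce a finite filtration on the stalk of $\gr_V^1\iota_+\cO$.
Its $l$th quotient is killed by $b_0(s-l)$, and also by a power of $s+1$.
Since $-1$ is the only integer root of $b_0$, only $l=0$ contributes.
Thus $(s+1)^m$ kills this stalk.

The weight filtration on the unipotent nearby cycles $\psi_{f,1}\QQ^H_X[n]$ is the monodromy filtration centred at $n-1$, so their weights are at most $n+m-2$.
The cokernel of $\QQ^H_X[n]\to j_*\QQ^H_U[n]$ is a quotient of $\psi_{f,1}\QQ^H_X[n](-1)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lfd}]
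Let $k$ be the generating level.
By (H4), the Hodge filtration of the quotient $i_*\QQ(-p)$ in Lemma~\ref{l:quot} is also generated at level $k$.
Its first nonzero step is $F_{n-p}$, so $k\ge n-p=(n-\ell)/2$.
This quotient has weight $n+\ell$, so $\ell\le m$ by Lemma~\ref{l:weight}.
With Theorem~\ref{main}(b) and \eqref{rm}, we obtain
\[
\frac{n-\ell}{2}\le k\le r_0=\frac{n-m}{2}\le\frac{n-\ell}{2}.\qedhere
\]
\end{proof}

\begin{exems}\
\begin{enumerate}
\item Let $(d_a)$ be a positive root of a Dynkin quiver.
The discriminant in its representation space is a reductive linear free divisor with group $\prod_a\GL_{d_a}(\CC)/\CC^*$ \cite{BM06}.
For every orientation, the generating level is therefore $\sum_a\binom{d_a}{2}$.
For the highest root of $E_8$ it is $45$, while the bound $n-2$ is $116$.
For the highest root of $D_{k+3}$ it is $k$.

These discriminants are locally quasihomogeneous by a result of Feh\'er and Patakfalvi (see \cite[\S7]{GMNS09}), and hence strongly Koszul.
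So the bound in Conjecture~\ref{conj} is attained for every $r\ge1$.

\item The product of the maximal minors of a generic $k\times(k+1)$ matrix defines a reductive linear free divisor, which is not Koszul for $k>2$ \cite[\S7]{GMNS09}.
Its generating level is $\binom k2$.

\item The generic $k\times k$ determinant has $b_0(s)=(s+1)\cdots(s+k)$, so $r_0=\binom k2$.
This is the exact generating level, as computed by Perlman and Raicu \cite{PR21}.
Thus Theorem~\ref{main} is also sharp among divisors which are not free.
\end{enumerate}
\end{exems}

\begin{rema}
The bound is not always attained.
For a nondegenerate quadric in an odd number $n\ge3$ of variables, $r_0=(n-1)/2$, whereas the generating level is $(n-3)/2$ by \cite{Sai09}.
Hypotheses (a) and (b) enter the local statement only through condition (B).
We do not know whether the conclusion of Theorem~\ref{main} holds for every reduced divisor.
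\end{rema}

\end{document}
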